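\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\EXP}{\textsf{EXP}}
\newcommand{\net}{\mathsf{net}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\mpv}{\mathsf{mp}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\mpinf}{\underline{\mathsf{MP}}}
\newcommand{\mpsup}{\overline{\mathsf{MP}}}

\title{Paying to See through the Fog:\\
Mean-Payoff Games with Partial Observation and Priced Reports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mean-payoff games with partial observation are undecidable. Decidability has
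been recovered by restricting the arena, or by replacing the mean payoff with a
window objective. In this paper we keep arbitrary arenas and the true mean
payoff, and we add an event-triggered sensor. At any step the sensor may send
the controller a report, at a price that is subtracted from the payoff. We show
that every finite price, however large, makes the game exactly solvable. The
value is rational, it is attained, and it can be computed in exponential time,
even in conjunction with a parity condition. The threshold problem and both
initial-credit problems for energy games become \EXP-complete. It matters who
takes the initiative: if the controller has to request the reports, the problem
remains undecidable at every positive price.
\end{abstract}

\section{Introduction}

\emph{Mean-payoff games}~\cite{em79} model a controller, Eve, who tries to
maximize a long-run average against a hostile environment, Adam. With perfect
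information they are well understood. Both players have positional optimal
strategies, the values can be computed in pseudo-polynomial time~\cite{zp96},
and polynomial-time algorithms have recently been announced (see~\cite{comin26}).

Controllers rarely see the whole state, and with \emph{partial observation} this
theory breaks down. Degorre, Doyen, Gentilini, Raskin and
Toru\'nczyk~\cite{ddgrt10} proved that the threshold problem is undecidable, as
is the existence of a sufficient initial credit in an energy game. For a given
initial credit, energy games are Ackermann-complete~\cite{perez17}. The
difficulty is that Eve must keep track of the differences between the weights of
paths that she cannot tell apart, and these differences are unbounded.

One remedy is to restrict the arena, for instance by making the weights
visible~\cite{ddgrt10} or by constraining its cycles~\cite{hppr}. Another is to
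change the objective. Hunter, P\'erez and Raskin~\cite{hpr15} showed that the
\emph{window} objectives of~\cite{cdrr13}, which are stronger than the mean
payoff, are decidable under partial observation when the window size is given.
They also showed that asking for the existence of a window size is undecidable.

In this paper we assume instead that information is expensive but not
unobtainable. A \emph{sensor} sees the actual play and cooperates with Eve. At
each step it either stays silent, which is free, or sends her a \emph{report},
which costs $c$. The task is to design the sensor and the controller together.
Setting $c=0$ gives perfect information, and forbidding reports gives the games
of~\cite{ddgrt10,hpr15}. We solve every case in between.
\begin{itemize}
\item First, for every finite price the mean-payoff value is rational and
  computable in exponential time. It is attained by a finite-state sensor and
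  controller, and it is the same for the $\liminf$ and $\limsup$ payoffs. Least
  initial credits can be computed within the same time
  (Theorem~\ref{thm:mp}). If the observations have bounded size, the algorithm
  is pseudo-polynomial.
\item Second, the value remains rational, attained and computable in exponential
  time when the hidden path must also satisfy a parity condition
  (Theorem~\ref{thm:parity}). In particular, one can compute exactly how often a
  sensor must speak for Eve to win a window objective or any other
  $\omega$-regular objective (Corollary~\ref{cor:freq}).
\item Finally, we give lower bounds. The decision problems are \EXP-hard at
  every fixed positive price (Theorem~\ref{thm:hard}). If it is Eve who decides
  when to buy a report, then the threshold problem is undecidable at every
  positive price (Theorem~\ref{thm:pull}).
\end{itemize}

Being able to buy information is therefore not enough for decidability. What
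matters is that a report is paid for only on the paths where it is sent. A path
that has built up a large surplus can pay for its own report, after which Eve no
longer needs to track it on the other branches. We show that the surplus
required is at most $|Q|(c+2W)$, where $Q$ is the state set and $W$ is the
largest absolute weight. This bound does not depend on the threshold, so a
single finite game of perfect information gives the exact value.

Priced, event-triggered communication is a standard model in control
theory~\cite{ab02}, where threshold rules are known to be optimal for certain
linear estimation problems~\cite{lm11}. Observation costs have been studied in
games with $\omega$-regular objectives~\cite{cmh08,cm11} and in partially
observable Markov decision processes~\cite{bg11}; there the controller chooses
when or what to observe. Data rates for invariance are studied in~\cite{trz21}.
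We know of no earlier exact algorithm for hidden mean payoffs with a priced
sensor. Our vectors of least weights are the knowledge functions
of~\cite{ddgrt10}. Lemma~\ref{lem:gap} adapts the familiar gap argument for
credits in energy games, and Section~\ref{sec:parity} follows the recursion of
Chatterjee, Henzinger and Jurdzi\'nski~\cite{chj05}.

Our results concern an extension of the model of~\cite{hpr15}. They assume a
sensor that sees the true state, and they do not compute the value of a game in
which reports are forbidden. For such a game they give upper bounds on the
value, and a controller that does at least as well using arbitrarily rare
reports (Corollary~\ref{cor:rare}).

\section{Preliminaries}

\paragraph*{Weighted game arenas.}
As in~\cite{hpr15}, an \emph{arena} is a tuple
$G=\langle Q,q_I,\Sigma,\Delta,w,Obs\rangle$. Here $Q$ is a finite set of states
with initial state $q_I$, $\Sigma$ is a finite set of actions,
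$\Delta\subseteq Q\times\Sigma\times Q$ is a set of transitions with weights
$w:\Delta\to\mathbb Z$, and $Obs$ is a partition of $Q$ into
\emph{observations}. Every state has at least one successor under every action.
We write $\obs(q)$ for the observation containing $q$, and call $G$ \emph{blind}
if $|Obs|=1$. Throughout,
\[
  n=|Q|,\qquad W=\max_{t\in\Delta}|w(t)|,\qquad k=\max_{o\in Obs}|o|.
\]
All numbers are encoded in binary.

\paragraph*{Paths and priorities.}
A \emph{path} is an infinite sequence $q_0\sigma_0q_1\sigma_1\dots$ with
$(q_i,\sigma_i,q_{i+1})\in\Delta$ for all $i$. A \emph{history} $h$ is a finite
prefix of a path ending in a state, and $|h|$ is its number of transitions. The
arena may come with \emph{priorities} $Q\to\mathbb N$. A path satisfies the
\emph{parity condition} if the largest priority that it visits infinitely often
is even.

\paragraph*{Games of perfect information.}
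We use the following facts~\cite{em79,zp96,bcdgr11}. Consider a finite
two-player game graph with integer weights of absolute value at most $B$. Every
vertex $v$ has a mean-payoff value $\gamma(v)$, which is the mean weight of a
simple cycle. Adam can keep the $\limsup$ of the averages at most $\gamma(v)$.
Eve has a positional strategy under which every cycle reachable from $v$ has
mean at least $\gamma(v)$. The values, such a strategy, and the least initial
credits with which Eve can keep all partial sums non-negative are computable in
time polynomial in $B$ and the size of the graph.

\section{Games with Priced Reports}

Fix an arena $G$ and a \emph{price} $c\in\mathbb N$. In each step Eve chooses an
action, Adam chooses a transition with that action, and the sensor decides
whether to report.

\begin{definition}
A \emph{sensor} is a function $\rho$ that maps each history of positive length
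either to $\bot$ (silence) or to a finite word (a \emph{report}). After a
history $h$ of positive length ending in $q$, Eve receives the \emph{signal}
$(\obs(q),\rho(h))$. A \emph{strategy} $\lambda$ for Eve maps finite sequences
of signals to actions. A \emph{protocol from $q_0$} is a pair $(\lambda,\rho)$.
A path or history starting in $q_0$ is \emph{consistent} with the protocol if
each of its actions is the one that $\lambda$ prescribes for the signals
received before it.
\end{definition}

The \emph{net weight} of a step is the weight of its transition, minus $c$ if
the sensor reports at the end of the step. Let $\net(h)$ be the sum of the net
weights along $h$. For a path $\pi$ with prefixes $\pi[..t]$, put
\[
  \mpinf(\pi)=\liminf_{t\to\infty}\frac{\net(\pi[..t])}{t},
  \qquad
  \mpsup(\pi)=\limsup_{t\to\infty}\frac{\net(\pi[..t])}{t}.
\]
A protocol \emph{ensures} a property if all consistent paths have it. We define
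\begin{align*}
  \mpv_c(q)&=\sup\{\nu : \text{some protocol from $q$ ensures }\mpinf\ge\nu\},\\
  \val_c(q)&=\sup\{\nu : \text{some protocol from $q$ ensures }\mpinf\ge\nu
     \text{ and the parity condition}\},
\end{align*}
with $\sup\emptyset=-\infty$. An \emph{initial credit} $r$ is \emph{sufficient}
at $q$ if some protocol from $q$ has $r+\net(h)\ge0$ for all consistent
histories $h$. Protocols that never report are the observation-based strategies
of~\cite{ddgrt10,hpr15}.

\begin{example}
Take a blind arena with $Q=\Sigma=\{0,1\}$ and all eight transitions. The
transition $(i,j,i')$ earns $1$ if $j=i$, and it earns a further $c$ if
$i'\ne i$. Without reports Eve plays a fixed word. Adam can settle in either
state for ever, so the value is at most $1/2$. If the sensor reports every
change of state, then Eve always knows the state and every step has net weight
$1$. Thus $\mpv_c=1$, whatever the price.
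\end{example}

\subsection{Residuals and switching}

Two constructions are used throughout. Let $h$ be a history that is consistent
with a protocol $P=(\lambda,\rho)$ and ends in $q$. The \emph{residual} of $P$
after $h$ is the protocol from $q$ in which Eve prepends the signals of $h$ to
her input and the sensor prepends $h$ to its input. Its consistent paths are
exactly the continuations of $h$ that are consistent with $P$, with the same net
weights. So whatever $P$ achieves after $h$ can be achieved from $q$ by a team
that starts there.

Conversely, while running $P$, the sensor may \emph{switch} at the end of any
step. It sends a distinguished report that names the current state $q$ and a
protocol from $q$, and both partners then run that protocol. This report
replaces whatever $P$ would have sent, so a switch lowers the net weight of the
step by at most $c$.

\subsection{Lower bounds}

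\begin{theorem}\label{thm:hard}
Fix $c\ge1$. It is \EXP-hard to decide whether $\mpv_c(q_I)\ge0$, whether some
initial credit is sufficient at $q_I$, and whether a given one is, even with
weights in $\{-1,0\}$.
\end{theorem}

\begin{proof}
We reduce from safety games with partial observation, which are
\EXP-hard~\cite{reif84,cd10}. Let $U$ be the set of unsafe states, and assume
that $\{q_I\}$ is an observation. Add a transition to $q_I$ from every state
under every action. Give weight $-1$ to the transitions whose source is in $U$,
and weight $0$ to the others.

Suppose that Eve wins the safety game. She then also avoids $U$ in the new
arena, by restarting her strategy whenever she observes $\{q_I\}$. No reports
are needed, and all net weights are $0$.

Suppose that she loses. By the subset construction, every observation-based
strategy has a consistent history that reaches $U$ within $2^n$ steps. Take any
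protocol from $q_I$, and apply this fact to the strategy that Eve follows when
the sensor is silent. Adam follows the resulting history until it reaches $U$ or
the sensor reports, and then he returns to $q_I$. This takes at most $2^n+1$
steps and has net weight at most $-1$. He repeats this against the residual
protocols. Hence $\mpv_c(q_I)\le-1/(2^n+1)$, and no credit is sufficient.
\end{proof}

Call a protocol a \emph{query protocol} if the decision to report depends only
on the earlier signals and the current observation. This is the model in which
Eve decides when to pay $c$, and may then learn the entire history.

\begin{theorem}\label{thm:pull}
Fix $c\ge1$. It is undecidable whether there are $\nu>0$ and a query protocol
from $q_I$ that ensures $\mpinf\ge\nu$, even for blind arenas.
\end{theorem}

\begin{proof}
Like~\cite{hpr15}, we reduce from the universality of weighted automata. Let
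$\mathcal N$ be an automaton over an alphabet $A$ with integer weights and
initial state $p_0$. Let $\mathcal N(x)$ be the least weight of an accepting run
on $x$, or $\infty$ if there is none. It is undecidable whether
$\mathcal N(x)\ge1$ for some non-empty word $x$~\cite{abk11}.

We build a blind arena with actions $A\cup\{\#\}$. It contains $\mathcal N$ and
three new states $q_I$, $z$ and $\top$.
\begin{itemize}
\item On $a\in A$, the state $q_I$ has the transitions of $p_0$, and also a
  transition to $z$ of weight $0$. On $\#$ it loops with weight $0$.
\item The state $z$ loops with weight $0$ on $A$. On $\#$ it moves to $q_I$ with
  weight $1$.
\item On $\#$, the accepting states of $\mathcal N$ move to $q_I$ with weight
  $0$.
\item Whenever a state has no successor under some action, it moves to $\top$
  with weight $1$. In particular, $\top$ loops with weight $1$.
\end{itemize}

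If $\mathcal N(x)\ge1$, Eve plays $(x\#)^\omega$ and never queries. A consistent
path either reaches $\top$ or gains at least $1$ in each block $x\#$. So
$\mpinf\ge1/(|x|+1)$.

Now suppose that $\mathcal N(x)\le0$ for all non-empty $x$. Fix a query protocol
and a consistent history ending in $q_I$. Until the next query Eve's signals do
not depend on Adam's choices, so neither do her actions or the time of that
query. If she plays $\#$ at once, the play returns to $q_I$ with net weight at
most $0$. If she plays $x\#$, with $x\in A^+$ and no query before the $\#$, Adam
follows an accepting run on $x$ of weight at most $0$ and returns to $q_I$. In
every other case he moves to $z$. Then either $\#$ is never played, and all
further net weights are at most $0$, or Eve queries before playing $\#$, and the
play returns to $q_I$ with net weight at most $1-c\le0$. Repeating this gives a
consistent path with $\mpinf\le0$.
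\end{proof}

\section{Solving mean-payoff games}\label{sec:mp}

In this section we match the lower bound of Theorem~\ref{thm:hard}. Put
\[
  K=n(c+2W),\qquad N=n(K+2)^k,\qquad B=K+W+c,\qquad C=2NB+K.
\]

\begin{theorem}\label{thm:mp}
For every arena, price $c$ and state $q$, the following hold.
\begin{enumerate}
\item The value $\mpv_c(q)$ is a rational number in $[-W,W]$ with denominator at
  most $N$. No protocol from $q$ ensures $\mpsup\ge\nu$ for any
  $\nu>\mpv_c(q)$.
\item There is a protocol from $q$ under which every $t$ consecutive steps of a
  consistent path have net weight at least $\mpv_c(q)\cdot t-C$. Sensor and
  controller each have at most $N$ memory states, and a report consists of the
  current state.
\item If some initial credit is sufficient at $q$, then $(n-1)(c+2W)$ is.
\end{enumerate}
The value, the protocol and the least sufficient credit can be computed in time
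polynomial in $N$ and $|\Sigma|$. In particular, the three problems of
Theorem~\ref{thm:hard} are \EXP-complete.
\end{theorem}

We first bound the credits needed to stay above a given threshold. We then use
the bound to define a finite game $\Gamma$, and transfer strategies in both
directions.

\subsection{Credits are small}

Fix a rational threshold $\nu=a/b\in[-W,W]$ with $b\ge1$. A \emph{vector} is a
function $x$ from a non-empty set $\dom(x)\subseteq Q$ to $\frac1b\mathbb Z$.

\begin{definition}
A vector $x$ is \emph{safe} if there are a single strategy $\lambda$ and sensors
$\rho_q$, for $q\in\dom(x)$, such that
\[
  x(q)+\net(h)-\nu|h|\ge0
\]
for every $q\in\dom(x)$ and every history $h$ from $q$ consistent with
$(\lambda,\rho_q)$. We call the left-hand side the \emph{level} of $h$. Let
$e_\nu(q)$ be the least $r$ for which the one-point vector $q\mapsto r$ is safe,
or $\infty$ if there is no such $r$.
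\end{definition}

We write $e$ for $e_\nu$. Increasing a safe vector keeps it safe, and a safe
vector satisfies $x(q)\ge e(q)\ge0$ on its domain. Taking residuals shows that,
under the protocols witnessing safety,
\begin{equation}\label{eq:level}
  \text{every consistent history ending in $q'$ has level at least $e(q')$.}
\end{equation}

\begin{lemma}\label{lem:gap}
Every finite value of $e$ is at most $(n-1)(c+2W)$.
\end{lemma}

\begin{proof}
Let $\theta=e(q)$ be finite and positive. We claim that $e$ takes a value in
$[\theta-c-2W,\theta)$. The lemma follows, because $e$ takes at most $n$ values
and none is negative.

Suppose that the claim fails. Let $H=\{p:\theta\le e(p)<\infty\}$, and let $P$
witness that $q\mapsto\theta$ is safe. We run $P$ from $q$ with the smaller
credit $\theta-1/b$. As long as the path stays in $H$, the level is at least
$\theta-1/b\ge0$, by~\eqref{eq:level}.

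Suppose that the path leaves $H$ for the first time, entering $q'$.
By~\eqref{eq:level}, $e(q')$ is finite, and so $e(q')<\theta-c-2W$. Both sides
are multiples of $1/b$, hence
\[
  e(q')\le\theta-1/b-2W-c.
\]
The sensor now switches to a protocol that witnesses $e(q')$. Since
$|w-\nu|\le2W$, the level after this step and its report is at least
$\theta-1/b-2W-c\ge e(q')$. It therefore stays non-negative for ever. So
$q\mapsto\theta-1/b$ is safe, which contradicts $e(q)=\theta$.
\end{proof}

For a vector $x$ and an action $\sigma$, define
\[
  x^\sigma(q')=\min\{x(q)+w(q,\sigma,q')-\nu :
     q\in\dom(x),\ (q,\sigma,q')\in\Delta\},
\]
for the states $q'$ where this set is non-empty. The next lemma says that the
sensor may report whenever it can afford to.

\begin{lemma}\label{lem:step}
If $x$ is safe, then there is an action $\sigma$ with the following property.
For every observation $o$, the set
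\[
  S_o=\{q'\in\dom(x^\sigma)\cap o : x^\sigma(q')<e(q')+c\}
\]
is empty, or the restriction of $x^\sigma$ to $S_o$ is safe and has all its
values in $[0,K]$.
\end{lemma}

\begin{proof}
Let $\lambda$ and $(\rho_q)$ witness that $x$ is safe, and let $\sigma$ be the
first action of $\lambda$. For each $q'\in S_o$, choose a state $q$ that attains
the minimum in $x^\sigma(q')$. If $\rho_q$ reported after $q\sigma q'$, then
this history would have level $x^\sigma(q')-c<e(q')$, contrary
to~\eqref{eq:level}. So $\rho_q$ is silent, and the level is $x^\sigma(q')$.

All the chosen histories therefore give Eve the same signal $(o,\bot)$. The
residuals after them share one strategy for Eve, and so they witness that the
restriction of $x^\sigma$ to $S_o$ is safe. In particular $e$ is finite on
$S_o$. Lemma~\ref{lem:gap} now gives $0\le x^\sigma(q')<e(q')+c\le K$.
\end{proof}

We also need to pass from a mean-payoff guarantee to a finite credit.

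\begin{lemma}\label{lem:konig}
Suppose that some protocol from $q$ ensures $\mpsup\ge\mu$, where $\mu>\nu$.
Then $e_\nu(q)<\infty$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of states $p$ from which some protocol $P_p$ ensures
$\mpsup\ge\mu$. Taking residuals shows that every history consistent with $P_p$
ends in $Y$. Since $\mu>\nu$, every path consistent with $P_p$ has a prefix $h$
of positive length with $\net(h)-\nu|h|\ge c$. The consistent histories form a
finitely branching tree. By K\"onig's lemma there is a bound $T$, common to all
$p\in Y$, on the length of the first such prefix.

Start with $P_q$. On reaching the first such prefix, in a state $p$, switch to
$P_p$, and continue in the same way. Each completed phase lasts at most $T$
steps and does not lower the level, even after the switch is paid for. Within a
phase the level falls by at most $T(2W+c)$. So this credit is safe.
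\end{proof}

\subsection{The finite game}

The game $\Gamma$ has perfect information and does not depend on $\nu$. It is
played in rounds. A \emph{position} is a function $f$ from a non-empty subset of
one observation to $\{0,\dots,K\}$, with minimum $0$. Let $f_q$ be the position
with domain $\{q\}$. A round from $f$ has four moves.
\begin{enumerate}
\item Eve chooses an action $\sigma$. This determines
  \[
    g(q')=\min\{f(q)+w(q,\sigma,q') : q\in\dom(f),\ (q,\sigma,q')\in\Delta\}.
  \]
\item Adam chooses an observation $o$ that meets $\dom(g)$.
\item Eve partitions $\dom(g)\cap o$ into a \emph{reporting} set $R$ and a
  \emph{silent} set $S$. The values of $g$ on $S$ must differ by at most $K$.
  The choice $S=\emptyset$ is always allowed.
\item Adam chooses either a state $q'\in R$ or, if $S\ne\emptyset$, silence. In
  the first case the round has weight $g(q')-c$ and leads to $f_{q'}$. In the
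  second it has weight $m=\min_S g$ and leads to the restriction of $g-m$ to
  $S$.
\end{enumerate}
There are at most $N$ positions. The whole game graph has size polynomial in $N$
and $|\Sigma|$, and its weights have absolute value at most $B$. Let $\gamma(q)$
be the mean-payoff value per round from $f_q$. A simple cycle has at most $N$
rounds, so $\gamma(q)$ has denominator at most $N$.

\begin{lemma}\label{lem:sound}
Every strategy of Eve in $\Gamma$ from $f_q$ gives a protocol from $q$ with the
following property. For each consistent path $q_0\sigma_0q_1\dots$ there is a
play that follows the strategy, with positions $f^0,f^1,\dots$ and round weights
$\omega_1,\omega_2,\dots$, such that $q_t\in\dom(f^t)$ and the net weight of
step $t$ is at least
\[
  \omega_t+f^t(q_t)-f^{t-1}(q_{t-1}).
\]
If the strategy is positional, both partners need only remember the position.
\end{lemma}

\begin{proof}
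Both partners simulate $\Gamma$. Eve plays the action $\sigma$ that the strategy
chooses. The new state $q_t$ lies in $\dom(g)$, and $\obs(q_t)$ is taken as
Adam's second move. The strategy then gives $R$ and $S$. The sensor reports
$q_t$ if $q_t\in R$, and is silent otherwise. This is taken as Adam's last move,
which Eve can read off her signal.

By definition, $f^{t-1}(q_{t-1})+w(q_{t-1},\sigma,q_t)\ge g(q_t)$. After silence
we have $g(q_t)=\omega_t+f^t(q_t)$, and after a report we have
$g(q_t)-c=\omega_t+f^t(q_t)$. The inequality follows in both cases.
\end{proof}

\begin{lemma}\label{lem:complete}
If $e_\nu(q)<\infty$, then Eve has a strategy in $\Gamma$ from $f_q$ under which
$e_\nu(q)+\omega_1+\dots+\omega_t-\nu t\ge0$ for all $t$. In particular,
$\gamma(q)\ge\nu$.
\end{lemma}

\begin{proof}
Let $L_t$ be the quantity in the statement. Eve maintains the invariant that the
vector $L_t+f^t$ is safe. It holds at $t=0$, and it implies $L_t\ge0$ because
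$f^t$ has minimum $0$.

She applies Lemma~\ref{lem:step} to $x=L_t+f^t$ and plays the action $\sigma$
that it provides. Note that $x^\sigma=L_t+g-\nu$. When Adam chooses $o$, she
takes $S=S_o$. This move is legal, since $x^\sigma$ has values in $[0,K]$ on
$S_o$. If Adam chooses silence, the new vector is the restriction of $x^\sigma$
to $S_o$, which is safe. If he chooses $q'\in R$, the new vector is
$q'\mapsto x^\sigma(q')-c$. This is safe because $x^\sigma(q')-c\ge e(q')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mp}]
Take an optimal positional strategy in $\Gamma$ from $f_q$. Any $t$ consecutive
rounds of a play that follows it split into cycles, each of mean at least
$\gamma(q)$, and fewer than $N$ other rounds. Their total weight is therefore at
least $\gamma(q)t-2NB$. Summing the inequalities of Lemma~\ref{lem:sound} gives
a protocol under which any $t$ consecutive steps have net weight at least
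$\gamma(q)t-C$. Hence $\gamma(q)\le\mpv_c(q)\le W$.

A protocol that never reports shows that $e_{-W}(q)=0$, so $\gamma(q)\ge-W$ by
Lemma~\ref{lem:complete}. Suppose that some protocol ensures $\mpsup\ge\mu$ with
$\mu>\gamma(q)$. Then $\mu\le W$, and we can choose a rational $\nu$ with
$\gamma(q)<\nu<\mu$. Lemmas~\ref{lem:konig} and~\ref{lem:complete} give
$\gamma(q)\ge\nu$, a contradiction. So $\mpv_c(q)=\gamma(q)$, and items 1 and 2
hold.

The least sufficient credit is $e_0(q)$, so item 3 is Lemma~\ref{lem:gap}. By
Lemma~\ref{lem:complete}, this credit suffices in $\Gamma$ from $f_q$.
Conversely, Lemma~\ref{lem:sound} gives $\net(h)\ge\omega_1+\dots+\omega_{|h|}$,
so every credit that suffices in $\Gamma$ is sufficient at $q$. The two least
credits are therefore equal. All the required objects are now obtained by
solving $\Gamma$ with the pseudo-polynomial algorithms for perfect information.
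\end{proof}

\section{Solving mean-payoff parity games}\label{sec:parity}

We now add a parity condition on the hidden path. A bounded number of switches
does not affect the mean payoff, and neither does a sparse sequence of them.
This allows a recursion on sets of states, as under perfect information.

\begin{theorem}\label{thm:parity}
The value $\val_c(q)$ is $-\infty$ or rational, and it can be computed in
exponential time. If it is finite, then it is attained by a protocol, and it
does not change when $\mpinf$ is replaced by $\mpsup$ in its definition. Deciding
whether $\val_c(q_I)\ge\nu$ for a given rational $\nu$ is \EXP-complete.
\end{theorem}

Every net weight lies in $[-W-c,W]$, so we fix a threshold $\nu$ in this
interval. For disjoint sets $X,T\subseteq Q$, say that a path \emph{wins
$(X,T)$} if either
\begin{itemize}
\item it reaches $T$, and all its earlier states are in $X$; or
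\item it stays in $X$, satisfies the parity condition, and has $\mpsup\ge\nu$.
\end{itemize}
Let $\Win(X,T)$ be the set of states of $X$ from which some protocol ensures
this. Let $M(X,T)$ be defined in the same way without the parity condition.

Let $G[X,T]$ be obtained from $G$ by making all states outside $X$ absorbing.
Their loops have weight $W$ on $T$, and weight $-W-c-1$ elsewhere. The sensor
can fall silent once $T$ is reached, so Theorem~\ref{thm:mp} gives
\begin{equation}\label{eq:M}
  M(X,T)=\{q\in X : \mpv_c(q)\ge\nu\text{ in }G[X,T]\}.
\end{equation}
From each $q\in M(X,T)$, that theorem also provides a protocol that never leaves
$X$ except for $T$, and under which $\net(h)\ge\nu|h|-O(1)$ for all consistent
histories $h$ inside $X$. We call it the \emph{mean-payoff protocol} for
$(X,T)$.

The recursion needs a uniform guarantee. Call a protocol \emph{good for $(X,T)$}
if it ensures winning $(X,T)$ and, for each $\eta>0$, there is a constant
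$C_\eta$ such that
\begin{equation}\label{eq:good}
  \net(h)\ge(\nu-\eta)|h|-C_\eta
  \qquad\text{for all consistent histories $h$ inside $X$.}
\end{equation}
Under a good protocol, the paths that stay in $X$ have $\mpinf\ge\nu$.

\begin{proposition}\label{pro:rec}
Let $X\ne\emptyset$, let $d$ be the largest priority in $X$, and let $D$ be the
set of states of $X$ with priority $d$.
\begin{enumerate}
\item If $d$ is even, then $\Win(X,T)$ is the union of all $Z\subseteq X$ such
  that
  \[
    Z\subseteq M(Z,T)\qquad\text{and}\qquad
    Z\setminus D\subseteq\Win\bigl(Z\setminus D,\ T\cup(Z\cap D)\bigr).
  \]
\item If $d$ is odd, then $\Win(X,T)=\bigcup_jZ_j$, where $Z_0=\emptyset$ and
  \[
    Z_{j+1}=Z_j\ \cup\ \Win\bigl(X\setminus(D\cup Z_j),\ T\cup Z_j\bigr)\ \cup\ D_j.
  \]
  Here $D_j$ is the set of states of $D$ that have an action all of whose
  successors lie in $T\cup Z_j$.
\end{enumerate}
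Moreover, from every state of $\Win(X,T)$ there is a protocol that is good for
$(X,T)$.
\end{proposition}

\begin{proof}
We use induction on $|X|$. Every set $\Win(X',T')$ on the right-hand sides has
$X'\subseteq X\setminus D$. Its states therefore have good protocols, by
induction or because $X'$ is empty.

\emph{Even case.} Take $Z=\Win(X,T)$. Considering residuals shows that a winning
protocol keeps the path in $Z$ until $T$ is reached. So $Z$ satisfies both
inclusions.

Conversely, let $Z$ satisfy them. From a state of $Z$ we play in stages
$i=1,2,\dots$, until $T$ is reached. Stage $i$ first runs the mean-payoff
protocol for $(Z,T)$ for $i$ steps. If the state is then in $D$, the stage ends.
Otherwise we switch to a good protocol for $(Z\setminus D,\ T\cup(Z\cap D))$,
and the stage ends if and when $Z\cap D$ is reached. At the end of a stage we
switch to the next one.

A consistent path that never reaches $T$ stays in $Z$. Every completed stage
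ends in $D$. So the path either visits $D$ infinitely often, or eventually
follows one good protocol for ever. In both cases it satisfies the parity
condition.

It remains to check~\eqref{eq:good}. A history of length $t$ inside $Z$ meets at
most $\sqrt{2t}+1$ stages. Each stage has at most two segments. Apart from its
last step, each segment follows one of finitely many fixed protocols, inside the
set on which that protocol's guarantee holds. Given $\eta>0$, there is thus a
constant $C'$ such that every segment of length $s$ has net weight at least
$(\nu-\eta/2)s-C'$. The whole history has net weight at least
\[
  (\nu-\eta/2)\,t-2C'\bigl(\sqrt{2t}+1\bigr),
\]
which is at least $(\nu-\eta)t-C_\eta$ for a suitable $C_\eta$. The protocol is
good.

\emph{Odd case.} Let $Z=\bigcup_jZ_j$. From a state of $Z_{j+1}\setminus Z_j$ we
either run a good protocol for $(X\setminus(D\cup Z_j),\ T\cup Z_j)$, or play
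the action that witnesses membership in $D_j$. On entering $Z_j$ we switch and
continue recursively. There are at most $n$ switches, so this protocol is good
for $(X,T)$.

Conversely, suppose that a protocol $P$ wins $(X,T)$ from a state of
$X\setminus Z$. Consider the tree of consistent histories that stay inside
$X\setminus Z$. Some history $h$ in this tree has no proper extension in the
tree that ends in $D$. Indeed, otherwise there would be a consistent path that
stays in $X$ and visits $D$ infinitely often.

We may assume that the last state $q$ of $h$ is not in $D$. If it is in $D$,
then $q\notin Z$ implies that the next action of $P$ has a successor outside
$T\cup Z$. This successor is in $X$, because $P$ wins, and it is not in $D$, by
the choice of $h$. We extend $h$ by it.

Now the residual of $P$ after $h$ wins $(X\setminus(D\cup Z),\ T\cup Z)$ from
$q$. Since the sequence $Z_j$ has stabilized at $Z$, this gives $q\in Z$, a
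contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
By Proposition~\ref{pro:rec}, a state $q$ is in $\Win(Q,\emptyset)$ if and only
if some protocol from $q$ ensures the parity condition and $\mpinf\ge\nu$. By
definition, this is also equivalent to the same statement with $\mpsup$.

Use Theorem~\ref{thm:mp} to compute the values $\mpv_c$ in all the $3^n$ arenas
$G[X,T]$. Let $V$ consist of $W$ and those of these values that lie in
$[-W-c,W]$. By~\eqref{eq:M} and Proposition~\ref{pro:rec}, the sets $\Win(X,T)$
depend on $\nu$ only through its comparisons with these values. In particular,
they do not change when $\nu$ is raised to the least element of $V$ that is at
least $\nu$.

It follows that $\val_c(q)$ is the largest $\nu\in V$ for which
$q\in\Win(Q,\emptyset)$, and that it is attained. If there is no such $\nu$,
then even $\nu=-W-c$ fails. In that case no protocol ensures the parity
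condition, and $\val_c(q)=-\infty$.

For each of the at most $n3^n+1$ elements of $V$, we fill in the table of all
sets $\Win(X,T)$ in order of increasing $|X|$. Each entry takes $2^{O(n)}$
look-ups, so the total time is exponential. Hardness follows from
Theorem~\ref{thm:hard}.
\end{proof}

\section{Consequences for windows and for games without reports}

We first compare our protocols with ordinary observation-based strategies. A
protocol need not report, so $\mpv_c$ is an upper bound on the value without
reports, and it is non-increasing in $c$. A high price forces reports to be rare.

\begin{corollary}\label{cor:rare}
Given an arena with $W\ge1$ and a rational $\varepsilon>0$, one can compute in
exponential time a finite-state protocol with the following properties. It sends
at most $\varepsilon t+O(1)$ reports in any $t$ consecutive steps. It ensures
$\mpinf\ge\nu$, after paying for its reports at the price
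$\lceil2W/\varepsilon\rceil$, for every $\nu$ such that some observation-based
strategy ensures $\mpsup\ge\nu$.
\end{corollary}

\begin{proof}
Take the protocol of Theorem~\ref{thm:mp} for $c=\lceil2W/\varepsilon\rceil$.
The second property follows from items 1 and 2. Any $t$ consecutive steps have
weight at most $Wt$ and net weight at least $-Wt-C$. So they contain at most
$(2Wt+C)/c$ reports.
\end{proof}

Recall from~\cite{cdrr13,hpr15} that the window opened at a given step
\emph{closes within $\ell$ steps}, for the threshold $\nu$, if for some
$1\le j\le\ell$ the next $j$ steps have average at least $\nu$. Without reports,
the existence of a suitable $\ell$ is undecidable~\cite{hpr15}. With reports,
and with windows measured in net weights, it is settled at every threshold other
than the value itself.

\begin{corollary}
If $\nu<\mpv_c(q_I)$, then some protocol closes every window within
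$\lfloor C/(\mpv_c(q_I)-\nu)\rfloor+1$ steps. If $\nu>\mpv_c(q_I)$, then every
protocol has a consistent path on which, for every $\ell$, infinitely many
windows fail to close within $\ell$ steps.
\end{corollary}

\begin{proof}
The first claim follows from item 2 of Theorem~\ref{thm:mp}. For the second,
suppose that from some point on all windows of a path close within $\ell$ steps.
The rest of the path then splits into pieces of length at most $\ell$ and
average at least $\nu$, so it has $\mpinf\ge\nu$. By the definition of $\mpv_c$,
no protocol ensures this.
\end{proof}

Finally, we can measure how much help Eve needs in a game that she cannot win
alone. The \emph{frequency} of a protocol is the supremum, over its consistent
paths, of the $\limsup$ of the number of reports per step.

\begin{corollary}\label{cor:freq}
Let an objective on paths be given by a deterministic parity automaton. If some
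protocol ensures the objective, then there is one of least frequency. This
frequency is rational, and it can be computed in time exponential in the sizes
of the arena and the automaton.
\end{corollary}

\begin{proof}
Form the product of the arena with the automaton, keeping the observations of
the arena. The state of the automaton is a function of the history, so protocols
for the arena and for the product correspond. Set all weights to $0$ and take
$c=1$. The least frequency is then $-\val_1(q_I)$, and
Theorem~\ref{thm:parity} applies.
\end{proof}

In particular, this covers the objectives \textsf{DirFix} and \textsf{Fix}
of~\cite{hpr15}, measured in the original weights. On a single path they are
recognized by deterministic automata that store the age and the weight of the
oldest open window~\cite{cdrr13}.

\begin{thebibliography}{99}

\bibitem{abk11}
S.~Almagor, U.~Boker, and O.~Kupferman.
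What's decidable about weighted automata?
In \emph{ATVA}, 2011.

\bibitem{ab02}
K.~J. {\AA}str\"om and B.~Bernhardsson.
Comparison of Riemann and Lebesgue sampling for first order stochastic systems.
In \emph{CDC}, 2002.

\bibitem{bg11}
N.~Bertrand and B.~Genest.
Minimal disclosure in partially observable Markov decision processes.
In \emph{FSTTCS}, 2011.

\bibitem{bcdgr11}
L.~Brim, J.~Chaloupka, L.~Doyen, R.~Gentilini, and J.-F. Raskin.
Faster algorithms for mean-payoff games.
\emph{Formal Methods in System Design}, 38(2), 2011.

\bibitem{cd10}
K.~Chatterjee and L.~Doyen.
The complexity of partial-observation parity games.
In \emph{LPAR}, 2010.

\bibitem{cdrr13}
K.~Chatterjee, L.~Doyen, M.~Randour, and J.-F. Raskin.
Looking at mean-payoff and total-payoff through windows.
In \emph{ATVA}, 2013.

\bibitem{chj05}
K.~Chatterjee, T.~A. Henzinger, and M.~Jurdzi\'nski.
Mean-payoff parity games.
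In \emph{LICS}, 2005.

\bibitem{cm11}
K.~Chatterjee and R.~Majumdar.
Minimum attention controller synthesis for omega-regular objectives.
In \emph{FORMATS}, 2011.

\bibitem{cmh08}
K.~Chatterjee, R.~Majumdar, and T.~A. Henzinger.
Controller synthesis with budget constraints.
In \emph{HSCC}, 2008.

\bibitem{comin26}
C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games.
arXiv:2612.09645, 2026.

\bibitem{ddgrt10}
A.~Degorre, L.~Doyen, R.~Gentilini, J.-F. Raskin, and S.~Toru\'nczyk.
Energy and mean-payoff games with imperfect information.
In \emph{CSL}, 2010.

\bibitem{em79}
A.~Ehrenfeucht and J.~Mycielski.
Positional strategies for mean payoff games.
\emph{International Journal of Game Theory}, 8, 1979.

\bibitem{hppr}
P.~Hunter, A.~Pauly, G.~A. P\'erez, and J.-F. Raskin.
Mean-payoff games with partial observation.
arXiv:1309.5462.

\bibitem{hpr15}
P.~Hunter, G.~A. P\'erez, and J.-F. Raskin.
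Looking at mean-payoff through foggy windows.
arXiv:1504.02947, 2015.

\bibitem{lm11}
G.~M. Lipsa and N.~C. Martins.
Remote state estimation with communication costs for first-order LTI systems.
\emph{IEEE Transactions on Automatic Control}, 56(9), 2011.

\bibitem{perez17}
G.~A. P\'erez.
The fixed initial credit problem for partial-observation energy games is
Ack-complete.
\emph{Information Processing Letters}, 118, 2017.

\bibitem{reif84}
J.~H. Reif.
The complexity of two-player games of incomplete information.
\emph{Journal of Computer and System Sciences}, 29(2), 1984.

\bibitem{trz21}
M.~S. Tomar, M.~Rungger, and M.~Zamani.
Invariance feedback entropy of uncertain control systems.
\emph{IEEE Transactions on Automatic Control}, 66(12), 2021.

\bibitem{zp96}
U.~Zwick and M.~Paterson.
The complexity of mean payoff games on graphs.
\emph{Theoretical Computer Science}, 158, 1996.

\end{thebibliography}

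\end{document}
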